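\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathbf{d}_1}

\title[A short proof of the Cauchy--Lipschitz theorem for master equations]{A short proof of the Cauchy--Lipschitz theorem for mean field games master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bertucci, Lasry and Lions on the existence, uniqueness and blow-up of Lipschitz solutions of mean field games master equations. It rests on one inequality, obtained by differentiating a multiple of the distance between two characteristics. The argument is written once and applies to the three settings of the theorem (finitely many states, Hilbert spaces, probability measures), common noise included. For globally Lipschitz coefficients it also gives an explicit time of existence and a sharp lower bound on the rate of blow-up. For finitely many states and coefficients which are only locally Lipschitz, we show that the blow-up criterion must include the supremum norm.
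\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper contains a short proof of the Cauchy--Lipschitz theorem obtained by Bertucci, Lasry and Lions \cite{BLL} for the master equations of mean field games (MFG). The theorem says that Lipschitz data produce exactly one Lipschitz solution, which lives until its Lipschitz norm explodes. It is established in \cite{BLL} for games with finitely many states, for equations on a Hilbert space, and for equations on the probability measures on the torus, with or without common noise. We cover all these cases with a single argument.

\medskip

Master equations go back to Lasry and Lions \cite{LL,Lions}; see \cite{CDLL,CD} for general accounts and \cite{CCP,CCD,MZZ} for classical solutions in short time. For Lipschitz data, we know of two lines of proof. The first solves a forward-backward system on a short interval, identifies its decoupling field, and iterates \cite{Delarue,MWZZ,CCD,CD}. In that context, the maximal interval and the explosion of the Lipschitz constant are studied by Fromm and Imkeller \cite{FI}. The second line is that of \cite{BLL}. One freezes the unknown in the coefficients and looks for a fixed point of the map $\Phi$ which solves the resulting linear equation. One estimate shows that $\Phi$ preserves a set of Lipschitz functions, and another that it is a contraction in small time. Both are redone in each setting, and the case of measures also calls for a stability estimate on Fokker--Planck equations. The theory of \cite{BLL} is extended in \cite{BM1,BM2,Meynard}, and its finite dimensional case is taken up again in \cite[Section 10.2]{Book}.

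\medskip

We keep the map $\Phi$, which defines the notion of solution, and we replace all these estimates by Lemma \ref{lem}. This lemma compares $\Phi U$ and $\Phi V$ at two different points, and its proof is the computation of one derivative. For $V=U$ it is the Lipschitz bound. At equal points it gives the growth bound, the convergence of the iterates and uniqueness. There are no constants to adjust, since the time of existence is that of the equation $\dot\ell=K\ell^2$. We need neither compactness nor regularity in time, and uniqueness requires no continuation argument. The lemma applies to the three settings for the same reason: for each realization of the noise, the characteristics come from an ordinary differential equation (ODE) in a Banach space, and the noise cancels when two solutions are subtracted.

\medskip

Several ingredients are borrowed. Comparing values at two points is the usual doubling of variables. Bounds on decoupling fields by Riccati equations are used in \cite{MWZZ}. The representation of measures by random variables is due to Lions \cite{Lions}, and the pathwise treatment of additive noise goes back to Tanaka \cite{Tanaka}; see \cite{CDFM}. Synchronous coupling is classical \cite{Sznitman}. It is applied to Lipschitz solutions in \cite{BM2}, where one also finds a weighted norm, a condition close to \eqref{adm}, and the dynamic programming identity of Step 3 below. Our contribution is the inequality of Lemma \ref{lem} and the reduction of the whole theorem to it.

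\medskip

One assertion of \cite{BLL} has to be amended (we refer throughout to the arXiv version). For finitely many states and locally Lipschitz coefficients, it is stated there that the gradient explodes at a finite maximal time. This fails if the solution itself is allowed to explode, see Remark \ref{rem:counter}. We prove the corrected criterion, and the original one whenever the solution stays bounded.

\medskip

Section \ref{sec:gen} gives the argument. Sections \ref{sec:fin}, \ref{sec:hil} and \ref{sec:mes} check its hypotheses in the three settings, and Section \ref{sec:com} collects a few comments.

\section{The general argument}\label{sec:gen}

\subsection{Setting and notation}
Let $(\X,\rho)$ be a separable metric space and $\Y$ a separable Hilbert space. Either $\X$ is bounded and we set $w=1$, or $\X$ is a Hilbert space and we set $w(z)=1+|z|$. For a Lipschitz map $u:\X\to\Y$, we write $[u]$ for its Lipschitz constant and $\|u\|=\sup_\X|u|/w$. A \emph{field} on a time interval $I$ is a Borel map $U:I\times\X\to\Y$ such that $\|U(t)\|+[U(t)]$ is bounded on compact subsets of $I$.

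Let $K>0$. A coefficient $f(z,u)$, defined for $z\in\X$ and $u$ Lipschitz, is \emph{$K$-admissible} if $(r,z)\mapsto f(z,U(r))$ is Borel for every field $U$ and
\begin{equation}\label{adm}
|f(z,u)-f(z',v)|\le K\Big((1+[u])\,\rho(z,z')+w(z')\|u-v\|\Big).
\end{equation}
The basic example is $f(z,u)=F(z,u(z))$, where $F$ is $K$-Lipschitz in each variable. Fixing $z$ and taking $u=0$ in \eqref{adm}, we see that
\begin{equation}\label{growth}
|f(z',v)|\le C(1+\|v\|)\,w(z').
\end{equation}

A master equation is described by a $K$-admissible source $g$ with values in $\Y$, and by its characteristics. These are driven by a continuous process $N$ with independent increments, and they run backward in the time variable of the equation. Precisely, each field $U$ on $[\tau,T]$ comes with continuous random paths $(Z^{t,z}_r)_{\tau\le r\le t}$ in $\X$, for $t\le T$ and $z\in\X$. They are measurable in $(r,t,z,\omega)$ and satisfy $Z^{t,z}_t=z$. We use three of their properties.

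\begin{itemize}
\item[(A1)] \emph{Flow.} The point $Z^{t,z}_r$ is a measurable function of $z$ and of the increments of $N$ on $[r,t]$, and it involves $U$ only on $[r,t]$. For $r\le s\le t$, we have $Z^{t,z}_r=Z^{s,y}_r$ with $y=Z^{t,z}_s$.
\item[(A2)] \emph{Separation.} Let $Z$ and $Z'$ be the characteristics of two fields $U$ and $V$, issued from $(t,z)$ and $(t,z')$. For each $\omega$ there is an absolutely continuous function $\delta_r\ge\rho(Z_r,Z'_r)$ such that $\delta_t=\rho(z,z')$ and, for almost every $r$,
\[
|\dot\delta_r|\le e_r:=K\Big((1+[U(r)])\,\delta_r+w(Z'_r)\|U(r)-V(r)\|\Big).
\]
\item[(A3)] \emph{Growth.} We have $\E\,w(Z^{t,z}_r)\le Cw(z)$, where $C$ depends on $U$ only through a bound on $\sup_r\|U(r)\|$. This is automatic when $\X$ is bounded.
\end{itemize}

For a Lipschitz map $u$ and a field $U$ on $[\tau,T]$, we set
\begin{equation}\label{Phi}
\Phi_{\tau,u}U(t,z)=\E\left[u(Z^{t,z}_\tau)+\int_\tau^t g\big(Z^{t,z}_r,U(r)\big)\,dr\right].
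\end{equation}
This is a Borel map, and $\|\Phi_{\tau,u}U(t)\|$ is bounded on $[\tau,T]$ by \eqref{growth} and (A3).

\begin{Def}\label{def}
A Lipschitz solution on $[0,T)$ or $[0,T]$, with initial condition $U_0$, is a field $U$ on this interval such that $U=\Phi_{0,U_0}U$.
\end{Def}

In each setting below, this is the definition of \cite{BLL}, where measurability and local boundedness in time are left implicit.

\subsection{The comparison inequality}

\begin{Lemma}\label{lem}
Let $U,V$ be fields on $[\tau,T]$ and let $\Phi=\Phi_{\tau,u}$. Let $\ell:[\tau,T]\to[1,\infty)$ be a $C^1$ function such that
\[
\ell(\tau)=1+[u],\qquad \dot\ell(r)\ge K(1+[U(r)])\,\ell(r).
\]
Then, with $Z'$ the characteristic of $V$ issued from $(t,z')$,
\begin{equation}\label{key}
|\Phi U(t,z)-\Phi V(t,z')|\le(\ell(t)-1)\,\rho(z,z')+K\int_\tau^t\ell(r)\,\E[w(Z'_r)]\,\|U(r)-V(r)\|\,dr .
\end{equation}
\end{Lemma}

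\begin{proof}
Fix $\omega$ and use the notation of (A2). Since $g$ is $K$-admissible, the quantities whose expectations define $\Phi U(t,z)$ and $\Phi V(t,z')$ differ by at most $[u]\delta_\tau+\int_\tau^te_r\,dr$. On the other hand,
\[
\frac{d}{dr}\big((\ell-1)\delta\big)\ \ge\ K(1+[U])\,\ell\,\delta-(\ell-1)e\ =\ e-K\ell\,w(Z')\|U-V\|.
\]
Integrating on $[\tau,t]$, we obtain
\[
[u]\delta_\tau+\int_\tau^te_r\,dr\le(\ell(t)-1)\,\rho(z,z')+K\int_\tau^t\ell(r)\,w(Z'_r)\|U(r)-V(r)\|\,dr,
\]
and it remains to take expectations.
\end{proof}

An exponential function $\ell$ always satisfies the hypothesis. With $V=U$, the lemma reads
\begin{equation}\label{lip}
1+[\Phi U(t)]\le\ell(t),
\end{equation}
so that $\Phi$ maps fields to fields. With $z'=z$ and (A3), it gives
\begin{equation}\label{volt}
\|\Phi U(t)-\Phi V(t)\|\le C\int_\tau^t\|U(r)-V(r)\|\,dr,
\end{equation}
where $C$ depends on the two fields only through bounds on $[U(r)]$ and on $\|V(r)\|$.

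\subsection{The main result}

\begin{Theorem}\label{main}
Assume that $g$ is $K$-admissible and that {\rm(A1)--(A3)} hold. Let $U_0$ be Lipschitz.
\begin{itemize}
\item There is exactly one Lipschitz solution on $[0,T_0)$, where $T_0=\big(K(1+[U_0])\big)^{-1}$.
\item There are $T^c\in[T_0,\infty]$ and a Lipschitz solution $U$ on $[0,T^c)$ such that every Lipschitz solution on an interval $[0,T)$ satisfies $T\le T^c$ and is the restriction of $U$.
\item If $T^c<\infty$, then $[U(t)]\to\infty$ as $t\to T^c$. More precisely, for all $t<T^c$,
\begin{equation}\label{rate}
1+[U(t)]\ge\frac1{K(T^c-t)}.
\end{equation}
\end{itemize}
\end{Theorem}

\begin{proof}
\textbf{Step 1: Uniqueness.} By \eqref{volt} and Gr\"onwall's lemma, two solutions agree on every compact interval $[0,T]$ on which both are defined.

\medskip
\textbf{Step 2: Existence.} Let $u$ be Lipschitz and $0\le T-\tau<(K(1+[u]))^{-1}$. We show that $\Phi=\Phi_{\tau,u}$ has a fixed point on $[\tau,T]$. Set
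\[
\ell(t)=\frac{1+[u]}{1-K(1+[u])(t-\tau)},\qquad U^0=0,\qquad U^{n+1}=\Phi U^n .
\]
Since $\dot\ell=K\ell^2$, the bound \eqref{lip} gives $1+[U^n(t)]\le\ell(t)$ for all $n$, by induction.

Next, \eqref{volt} for the pair $(U^n,0)$ gives $\|U^{n+1}(t)\|\le C+C\int_\tau^t\|U^n(r)\|\,dr$, with $C$ independent of $n$. Hence $\|U^n(t)\|\le Ce^{C(t-\tau)}$ for all $n$.

Thus \eqref{volt} holds for all the pairs $(U^{n+1},U^n)$ with the same constant $C'$, and
\[
\|U^{n+1}(t)-U^n(t)\|\le\frac{(C'(t-\tau))^n}{n!}\,\sup_r\|U^1(r)\|.
\]
So $U^n(t)$ converges for $\|\cdot\|$, uniformly in $t$, and the limit $U$ is a field. Finally, \eqref{volt} for the pair $(U,U^n)$ shows that $\Phi U=\lim\Phi U^n=U$.

\medskip
\textbf{Step 3: Continuation.} Let $U$ be a field on $[0,T]$ which is a solution on $[0,\tau]$. For $t\ge\tau$, we condition the formula for $\Phi_{0,U_0}U(t,z)$ on the increments of $N$ on $[\tau,t]$. By (A1), the initial term and the integral on $[0,\tau]$ together become $U(\tau,Z^{t,z}_\tau)$. That is,
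\begin{equation}\label{dpp}
\Phi_{0,U_0}U(t)=\Phi_{\tau,U(\tau)}U(t).
\end{equation}
Therefore a solution on $[0,\tau]$, followed by the fixed point of Step 2 for $u=U(\tau)$, is again a solution.

Let $T^c$ be the supremum of the times $T$ such that a solution exists on $[0,T]$. We have $T^c\ge T_0$ by Step 2. By Step 1, all solutions are restrictions of one solution $U$ on $[0,T^c)$. Continuing $U$ from any $\tau<T^c$ gives $T^c-\tau\ge(K(1+[U(\tau)]))^{-1}$, which is \eqref{rate}.
\end{proof}

\subsection{Characteristics with an additive noise}\label{sec:ode}
In the three settings, the characteristics come from an equation
\begin{equation}\label{ode}
\zeta_r=\zeta+\int_r^tb(\zeta_s,U(s))\,ds+N_t-N_r,\qquad r\le t,
\end{equation}
in a separable Banach space $E$ in which $N$ takes its values. The map $(s,\zeta)\mapsto b(\zeta,U(s))$ is Borel, bounded on bounded sets, and Lipschitz in $\zeta$ uniformly in $s$.

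For fixed $\omega$, this is an ODE for $\zeta_r+N_r$. It has a unique solution, which is the uniform limit of its Picard iterates. The iterates show that $\zeta_r$ is jointly measurable and involves only $U$ and the increments of $N$ on $[r,t]$. Uniqueness gives the flow property. If $\zeta'$ is a solution for another field $V$, then $N$ cancels in $\zeta-\zeta'$. Hence $\delta_r=|\zeta_r-\zeta'_r|$ is absolutely continuous and
\begin{equation}\label{gap}
|\dot\delta_r|\le|b(\zeta_r,U(r))-b(\zeta'_r,V(r))|.
\end{equation}
In particular, \emph{{\rm(A1)} and {\rm(A2)} hold with $Z=\zeta$ if $\X\subset E$, the solutions stay in $\X$, and $b$ is $K$-admissible.}

\begin{Rem}
In \cite{BLL}, the characteristics are parametrized by the elapsed time $s=t-r$. A Brownian motion reversed from time $t$ is a Brownian motion, so the two conventions give the same map $\Phi$.
\end{Rem}

\section{The case of finitely many states}\label{sec:fin}

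Let $\cO\subset\R^d$ be a smooth bounded domain with outer normal $\eta$, and let $\lambda\ge0$. We consider
\begin{equation}\label{eqfin}
\partial_tU+\langle F(x,U),\nabla_x\rangle U+\lambda\big(U-(DS)^*U(t,Sx)\big)=G(x,U)\quad\text{in }(0,\infty)\times\cO .
\end{equation}
The maps $F,G:\overline\cO\times\R^d\to\R^d$ are locally Lipschitz, $S:\cO\to\cO$ is smooth up to the boundary, and $\langle\eta(x),F(x,p)\rangle\ge0$ for $x\in\partial\cO$ and $p\in\R^d$. We take $\X=\cO$, $\Y=E=\R^d$, $N=0$ and
\[
b(x,u)=-F(x,u(x)),\qquad g(x,u)=G(x,u(x))-\lambda\big(u(x)-DS(x)^*u(Sx)\big).
\]
The solutions of \eqref{ode} stay in $\cO$. Indeed, near $\partial\cO$ their distance $\theta$ to the boundary satisfies $\dot\theta\ge-C\theta$ in the elapsed time, by the sign condition and the Lipschitz continuity of $F$. Recall also that $[u]$ and $\|D_xu\|_\infty$ are equivalent on such a domain.

\begin{Theorem}\label{thmfin}
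Let $U_0:\cO\to\R^d$ be Lipschitz.
\begin{itemize}
\item For some $T>0$, equation \eqref{eqfin} has exactly one Lipschitz solution on $[0,T)$.
\item There is a Lipschitz solution $U$ on a maximal interval $[0,T^c)$, and every Lipschitz solution is a restriction of $U$.
\item If $T^c<\infty$, then $\|U(t)\|_\infty+\|D_xU(t)\|_\infty\to\infty$ as $t\to T^c$. In particular $\|D_xU(t)\|_\infty\to\infty$ if $U$ stays bounded, which is the case when $|G(x,p)|\le C(1+|p|)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Replace $u$, in $b$ and $g$, by its projection on the closed ball of radius $R$. The truncated coefficients are $K_R$-admissible and bounded by $K_R$, for some $K_R$ nondecreasing in $R$. By Section \ref{sec:ode}, the proof of Theorem \ref{main} applies to them. The truncation does not affect fields bounded by $R$. Taking $R$ large, we see that uniqueness and \eqref{dpp} hold for \eqref{eqfin}.

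Let $U$ be a solution on $[0,\tau]$, with $\tau=0$ allowed, and let $R=1+\|U(\tau)\|_\infty+[U(\tau)]$. Step 2 solves the truncated problem from $U(\tau)$ on any interval of length less than $(RK_R)^{-1}$. By \eqref{Phi}, this solution is bounded by $R-1+K_R(t-\tau)\le R$, so it continues $U$. We thus obtain the maximal solution as in Step 3, together with $T^c-\tau\ge(RK_R)^{-1}$. If $T^c<\infty$, this forces $R\to\infty$ as $\tau\to T^c$.

Finally, if $G$ grows at most linearly, then $\|U(t)\|_\infty\le\|U_0\|_\infty+C\int_0^t(1+\|U(r)\|_\infty)\,dr$ by \eqref{Phi}, and Gr\"onwall's lemma bounds $U$.
\end{proof}

\begin{Rem}\label{rem:counter}
The term $\|U(t)\|_\infty$, which is absent from \cite[Section 1]{BLL}, cannot be dropped in general. Take $\cO=(0,1)$, $F=0$, $S=\mathrm{Id}$, $G(x,p)=p^2$ and $U_0=1$. Then $U=(1-t)^{-1}$ and $T^c=1$, while $D_xU=0$.
\end{Rem}

\section{The case of a Hilbert space}\label{sec:hil}

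Let $H$ be a separable Hilbert space, $(e_i)$ an orthonormal family, and $\lambda_i\ge0$ with $\sum_i\lambda_i<\infty$. We consider
\begin{equation}\label{eqhil}
\partial_tU-\sum_i\lambda_i\partial_{ii}U+\langle F(x,U),\nabla\rangle U=G(x,U)\quad\text{in }(0,\infty)\times H .
\end{equation}
The deterministic equation corresponds to $\lambda_i=0$. We take $\X=\Y=E=H$ and
\[
b(x,u)=-F(x,u(x)),\qquad g(x,u)=G(x,u(x)),\qquad N=\sum_i\sqrt{2\lambda_i}\,\beta^ie_i,
\]
where the $\beta^i$ are independent real Brownian motions.

\begin{Theorem}\label{thmhil}
If $F,G:H\times H\to H$ are $K$-Lipschitz in each variable and $U_0:H\to H$ is Lipschitz, then the three conclusions of Theorem \ref{main} hold for \eqref{eqhil}.
\end{Theorem}

\begin{proof}
The coefficients $b$ and $g$ are $K$-admissible, so (A1) and (A2) hold by Section \ref{sec:ode}. By \eqref{growth} and Gr\"onwall's lemma, $w(Z^{t,z}_r)\le C\big(w(z)+\sup_{s\le T}|N_s|\big)$, where $C$ depends on $U$ only through a bound on $\|U(s)\|$. Doob's inequality gives $\E\sup_{s\le T}|N_s|^2\le8T\sum_i\lambda_i$, and (A3) follows.
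\end{proof}

\begin{Rem}
The time $T_0$ and the rate \eqref{rate} are sharp. For $H=\R$, $F=G=p-x$ and $U_0=0$, we have $K=1$ and $U(t,x)=-tx/(1-t)$. Then $T^c=T_0=1$ and \eqref{rate} is an equality.
\end{Rem}

\section{The case of probability measures}\label{sec:mes}

\subsection{Setting and notation}
We take $\X=\T^d\times\mathcal P(\T^d)$ and $\Y=\R^d$. The distance $\rho$ is the sum of the distance of the torus and of the Monge--Kantorovich distance $\dd$. Let $\sigma,\sigma',\sigma_0\ge0$; the case $\sigma_0=0$ is that of no common noise. As in \cite{BLL}, the unknown $W(t,x,m)$ stands for the gradient in $x$ of the value function, and the equation is
\begin{equation}\label{eqmes}
\begin{aligned}
&\partial_tW+D_pH(x,W,m)\cdot\nabla_xW+\int B(y,W(t,y,m),m)\cdot D_mW(t,x,m,y)\,m(dy)\\
&\quad-(\sigma+\sigma_0)\Delta_xW-(\sigma'+\sigma_0)\int\operatorname{div}_yD_mW\,dm-2\sigma_0\int\operatorname{div}_xD_mW\,dm\\
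&\quad-\sigma_0\iint\operatorname{Tr}D^2_{mm}W\,dm\,dm=-D_xH(x,W,m),
\end{aligned}
\end{equation}
with $W(0)=\nabla_xU_0$. For $z=(x,m)$, we set
\[
a(z,u)=-D_pH(x,u(z),m),\quad c(z,u)=-B(x,u(z),m),\quad g(z,u)=-D_xH(x,u(z),m).
\]
Lipschitz solutions are defined in \cite{BLL} by formula \eqref{Phi}, along the solution issued from $(x,m)$ of the following system. It is written in the elapsed time $s$, with independent Brownian motions $\beta$ and $\beta^0$:
\begin{equation}\label{spde}
\begin{aligned}
dX_s&=a(X_s,m_s,W(t-s))\,ds+\sqrt{2\sigma}\,d\beta_s+\sqrt{2\sigma_0}\,d\beta^0_s,\\
dm_s&=\big[(\sigma'+\sigma_0)\Delta m_s-\operatorname{div}\big(c(\cdot,m_s,W(t-s))\,m_s\big)\big]ds-\sqrt{2\sigma_0}\operatorname{div}(m_s\,d\beta^0_s).
\end{aligned}
\end{equation}
The signs of $a$ and $c$ are those dictated by \eqref{eqmes}; they play no role in the proof.

\subsection{The result}

\begin{Theorem}\label{thmmes}
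Assume that $D_xH$, $D_pH$ and $B$ are $K_0$-Lipschitz in each variable or, more generally, that $a$, $c$ and $g$ are $K_0$-admissible. Assume that $\nabla_xU_0$ is Lipschitz.
\begin{itemize}
\item Equation \eqref{eqmes} has exactly one Lipschitz solution on $[0,T_0)$, where\\ $T_0=\big(3K_0(1+[\nabla_xU_0])\big)^{-1}$.
\item There is a Lipschitz solution $W$ on a maximal interval $[0,T^c)$, and every Lipschitz solution is a restriction of $W$.
\item If $T^c<\infty$, then $1+[W(t)]\ge\big(3K_0(T^c-t)\big)^{-1}$, so that $[W(t)]\to\infty$ as $t\to T^c$.
\end{itemize}
\end{Theorem}

\begin{proof}
Since $\X$ is bounded, we only have to check (A1) and (A2) with $K=3K_0$.

\medskip
\textbf{Step 1: An ODE.} Let $\Omega'$ be the product of $[0,1]$, with the Lebesgue measure, and of the Wiener space, with canonical process $\beta'$. It is distinct from the space $\Omega$ which carries $(\beta,\beta^0)$. Let $E=\R^d\times L^1(\Omega';\R^d)$, with the norm $|x|+\|\xi\|_{L^1}$. Denote by $\bar x$ the class of $x$ in $\T^d$ and by $\cL(\xi)$ the law of $\bar\xi$ on $\Omega'$. The map $\pi(x,\xi)=(\bar x,\cL(\xi))$ is $1$-Lipschitz from $E$ to $\X$. For $\zeta=(x,\xi)$, we set
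\begin{align*}
b(\zeta,u)&=\big(a(\bar x,\cL(\xi),u),\ c(\bar\xi,\cL(\xi),u)\big),\\
N_r&=\big(\sqrt{2\sigma}\,\beta_r+\sqrt{2\sigma_0}\,\beta^0_r,\ \sqrt{2\sigma'}\,\beta'_r+\sqrt{2\sigma_0}\,\beta^0_r\big).
\end{align*}
Here $r\mapsto\beta'_r$ is just a deterministic continuous curve in $L^1(\Omega';\R^d)$. Applying \eqref{adm} to $a$ and $c$, and integrating the second inequality on $\Omega'$, we get
\begin{equation}\label{blip}
|b(\zeta,u)-b(\zeta',v)|\le3K_0\big((1+[u])|\zeta-\zeta'|+\|u-v\|\big).
\end{equation}
So Section \ref{sec:ode} applies. We call $\zeta=(x,\xi)$ a \emph{lift of $z$ at time $t$} if $\pi(\zeta)=z$ and $\xi$ is independent of $\beta'|_{[0,t]}$. We solve \eqref{ode} from such a lift, write $\zeta_r=(x_r,\xi_r)$, and set $Z^{t,z}_r=\pi(\zeta_r)$.

\medskip
\textbf{Step 2: The flow property.} Fix $\omega\in\Omega$ and $z=(\bar x,m)$. For every lift, the joint law of $\bar\xi$ and $\beta'|_{[0,t]}$ is the product of $m$ and of the Wiener measure. By induction, the Picard iterates of \eqref{ode} therefore have the form
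\[
\Big(x+\alpha_n(r),\ \xi+\gamma_n\big(r,\bar\xi,(\beta'_t-\beta'_s)_{r\le s\le t}\big)\Big),
\]
with Borel functions $\alpha_n,\gamma_n$ which are the same for all lifts of $z$. Passing to the limit, we find that $Z^{t,z}$ does not depend on the lift. We also find that $\xi_r$ is independent of $\beta'|_{[0,r]}$, so that $\zeta_r$ is a lift of $Z^{t,z}_r$ at time $r$. The flow property of \eqref{ode} thus passes to $Z$.

\medskip
\textbf{Step 3: Separation.} Let $z=(\bar x,m)$ and $z'=(\bar x',m')$. By the Kantorovich--Rubinstein theorem, $\dd(m,m')$ is the minimal mean distance over the couplings of $m$ and $m'$. Realize an optimal coupling on the factor $[0,1]$ of $\Omega'$, and choose representatives such that $x'-x$ and $\xi'-\xi$ lie in $[-\frac12,\frac12)^d$. This gives lifts, valid at every time, with $|\zeta-\zeta'|=\rho(z,z')$. Then (A2) holds with $\delta_r=|\zeta_r-\zeta'_r|$, by \eqref{gap} and \eqref{blip}.

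In particular, $Z^{t,z}_r$ is continuous in $z$, by Gr\"onwall's lemma. For fixed $z$ it has the measurability of $\zeta_r$. It is therefore jointly measurable, and (A1) holds.

\medskip
\textbf{Step 4: These are the characteristics \eqref{spde}.} Reverse the three Brownian motions from time $t$. Then $X_s=x_{t-s}$ solves the first equation of \eqref{spde}, with $m_s=\cL(\xi_{t-s})$. On $\Omega\times\Omega'$, the process $\xi_{t-s}$ has drift $c$ and noise $\sqrt{2\sigma'}\beta'+\sqrt{2\sigma_0}\beta^0$. Apply It\^o's formula to a smooth periodic function of this process and integrate on $\Omega'$. The integral against $\beta'$ disappears, and what remains is the weak form of the second equation. The uniqueness of solutions of \eqref{spde} is a classical fact, which the definition of \cite{BLL} presupposes; we recall its proof in the Appendix.
\end{proof}

\begin{Rem}
In \cite{BLL}, a Lipschitz solution of the equation for the value function is, by definition, given by an explicit formula in terms of a Lipschitz solution $W$. Its existence and uniqueness on the maximal interval $[0,T^c)$ are thus contained in Theorem \ref{thmmes}.
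\end{Rem}

\begin{Rem}
The non-local coefficients of \cite[Section 3]{BLL} are admissible, hence covered as well. Indeed, $\|u(\cdot,m)-v(\cdot,m')\|_\infty\le[u]\,\dd(m,m')+\|u-v\|$. Moreover, for $\psi$ Lipschitz, an optimal coupling of $m$ and $m'$ gives
\[
\dd\big(\psi(u(\cdot,m))_\#m,\ \psi(v(\cdot,m'))_\#m'\big)\le[\psi]\big(2[u]\,\dd(m,m')+\|u-v\|\big).
\]
\end{Rem}

\section{Comments on the proof}\label{sec:com}

\subsection{Continuity in time}
No regularity in time was used, but it can be recovered afterwards. In the three settings, \eqref{ode} gives $\E\,\rho(Z^{t,z}_\tau,z)\le Cw(z)\sqrt{t-\tau}$ on compact subintervals of $[0,T^c)$. By \eqref{dpp}, a solution then satisfies
\[
|U(t,z)-U(\tau,z)|\le[U(\tau)]\,\E\,\rho(Z^{t,z}_\tau,z)+Cw(z)(t-\tau)\le C'w(z)\sqrt{t-\tau}.
\]
The theorems are therefore unchanged if continuity in $(t,z)$ is added to Definition \ref{def}.

\subsection{The role of the additive noise}
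Property (A2) is a pathwise statement, and it holds because the noise cancels in the difference of two characteristics. This is why degenerate diffusions and common noise require no further estimate. For the same reason, the proof as written does not apply to volatilities which depend on the state or on the unknown. These are also outside the theorems of \cite{BLL}.

\appendix
\section{Uniqueness of the characteristics in the case of measures}

This classical argument only serves to confirm that \eqref{spde} has no other solution than the one built in Section \ref{sec:mes}. Let $(m_s)$ be a continuous adapted weak solution of the second equation, with values in $\mathcal P(\T^d)$. Let $\mu_s$ be its translate by $-\sqrt{2\sigma_0}\beta^0_s$. It\^o's product rule, applied to the Fourier coefficients, shows that almost surely
\begin{equation}\label{fp}
\partial_s\mu=\sigma'\Delta\mu-\operatorname{div}(v\mu),\qquad v(s,y)=c\big(y+\sqrt{2\sigma_0}\beta^0_s,m_s,W(t-s)\big).
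\end{equation}
Fix $\omega$. The drift $v$ is then bounded and uniformly Lipschitz in $y$.

The linear equation \eqref{fp} has at most one probability solution with a given initial value. Indeed, let $v^\epsilon$ be a mollification of $v$ in $y$. Solve $\partial_s\phi+\sigma'\Delta\phi+v^\epsilon\cdot\nabla\phi=0$ backward from a smooth function $\phi_1$ at time $s_1$. By the Feynman--Kac formula, $\phi$ is smooth in $y$ and Lipschitz in $s$, and $\nabla\phi$ is bounded uniformly in $\epsilon$. Testing two solutions $\mu,\mu'$ against $\phi$ gives $|\int\phi_1\,d(\mu_{s_1}-\mu'_{s_1})|\le C\|v-v^\epsilon\|_\infty$, which tends to $0$.

Hence $\mu_s$ is the law on $\Omega'$ of the solution of $dY_s=v(s,Y_s)\,ds+\sqrt{2\sigma'}\,d\beta'_s$ issued from a lift $\xi$ of $m_0$. It follows that $Y_s+\sqrt{2\sigma_0}\beta^0_s$ has law $m_s$. It thus solves, in the elapsed time, the second component of \eqref{ode}, which has only one solution. This determines $(m_s)$, and the first equation of \eqref{spde} then determines $(X_s)$.

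\end{document}
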